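\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title{Computing Relational Bases for Algebras with Few Subpowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a finite algebra with few subpowers, one can compute a relation that
determines its clone. This answers a question of Aichinger, Mayr and
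McKenzie. It follows that, for finite algebras in congruence modular
varieties, one can decide whether the clone is determined by a given finite
set of relations.
\end{abstract}

\section{Introduction}

The \emph{Relational Basis Problem} asks, given the operation tables of a
finite algebra $\bA$, for a relation $R$ such that the term operations of
$\bA$ are exactly the operations that preserve $R$. In symbols,
$\Clo(\bA)=\Pol(R)$. Such an $R$ is a \emph{relational basis}, and $\bA$ is
\emph{finitely related} when it has one.

Aichinger, Mayr and McKenzie~\cite{AMM} proved that every finite algebra
with \emph{few subpowers} is finitely related. This class contains all
finite algebras with a Mal'cev term or a near-unanimity term, hence all
finite groups, rings, quasigroups and lattices, with any extra operations.
Their proof extracts $R$ from the minimal elements of some upward-closed
sets of words. Higman's Lemma says that these elements are finitely many,
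but it does not tell when all have been found. The concluding remarks
of~\cite{AMM} leave open how to find $R$ algorithmically.

\medskip
This article gives an algorithm. Call an operation an \emph{obstruction} if
it is not a term operation, but becomes one whenever two of its variables
are identified. Our main result, Theorem~\ref{thm-main}, is a computable
bound on the arity of the obstructions of an algebra with few subpowers.
A relational basis is immediately obtained from the bound.

The method is the one by which Karandikar and Schnoebelen~\cite{KS} bound
the shortest solutions of Post embedding problems. One cuts a large witness
at congruent positions, one shows that what resists cutting forms a bad
sequence of words with controlled growth, and one applies a Length Function
Theorem. In~\cite{KS} the growth is controlled by the morphisms in the
instance. Here the main work is to obtain any control at all. We get it for
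the \emph{linear span} of the clone, from the fact that a missing element
is always detected by a derivation. We then show that, with few subpowers,
the clone can be recovered from such spans.

In the last part of the article we derive decision procedures for clones,
and we make effective, for Mal'cev algebras, the theorem of Aichinger and
Mayr~\cite{AM} that subvarieties are finitely generated. We also observe
that no computable bound covers all finitely related algebras.

\paragraph{Earlier work.}
Explicit relational bases are known under additional hypotheses: a
near-unanimity term~\cite{BP}, a group with abelian Sylow
subgroups~\cite{KSz05}, a residually small variety~\cite{KSz12}, or
supernilpotent centralizers~\cite{Mayr}. The general results
\cite{Aich,AMM} are non-constructive, as is also noted in~\cite{BK}. To our
knowledge the problem was open even for Mal'cev algebras. Our proof does
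not use the main theorem of~\cite{AMM}.

Several of our tools are borrowed. The ordering of words in
Section~\ref{sec-defn} is that of~\cite{AMM}. The modules of
Section~\ref{sec-higman}, and their treatment by leading words, are due to
Sam and Snowden~\cite{SamSnow}. Lemma~\ref{lem-gap1} is a form of
Buchberger's criterion, for which equivariant versions go back at least
to~\cite{BD}. Lemma~\ref{lem-der} adapts the classical analysis of the
minimal normal subgroups of a primitive group. Section~\ref{sec-sep} uses
tame congruence theory~\cite{HM}, the parallelogram property
of~\cite{KSz12}, and finite differences on groups as in~\cite{Leibman}.

\paragraph{Outline.}
Section~\ref{sec-defn} fixes notation and states the results we quote from
universal algebra. Section~\ref{sec-higman} applies the Length Function
Theorem to linear combinations of words. Section~\ref{sec-span} bounds the
obstructions for the span of a clone, and Section~\ref{sec-sep} describes
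subpowers by equations. Section~\ref{sec-main} combines the two into the
main result. Section~\ref{sec-appl} gives applications and a limitation.

\section{Words, minors and clones}
\label{sec-defn}

\paragraph{Words.}
All words are non-empty, all alphabets are finite, and $[n]=\{1,\dots,n\}$.
For a word $w$ of length $m$ and a surjection $\pi:[n]\to[m]$, let
$w^\pi=w_{\pi(1)}\cdots w_{\pi(n)}$. The map $w\mapsto w^\pi$ is injective,
and $(w^\rho)^\pi=w^{\rho\circ\pi}$. We also regard $\pi$ as the word
$\pi(1)\cdots\pi(n)$, and call it \emph{ordered} if the first occurrences
of $1,\dots,m$ in this word come in increasing order. Every surjection is
an ordered one followed by a permutation.

If $\pi$ is ordered then $w\mapsto w^\pi$ preserves the lexicographic
order. Indeed, if $w$ and $w'$ first differ at $i$, then their images first
differ at the first occurrence of $i$ in $\pi$. We write $w\preceq w'$ when
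$w'=w^\pi$ for an ordered $\pi$. This is a partial order. The scattered
subword relation is denoted $\sqsubseteq$.

\begin{lem}[Cutting lemma]
\label{lem-cut}
Let $w^1,\dots,w^e$ be words of length $n$ over alphabets of sizes
$s_1,\dots,s_e$. There are $m\le s_1\cdots s_e$, an ordered
$\pi:[n]\to[m]$, and words $v^i$ with $w^i=(v^i)^\pi$ for all $i$. The word
$v^i$ has the same letters as $w^i$, with first occurrences in the same
order.
\end{lem}
\begin{proof}
Call two positions \emph{congruent} if each $w^i$ has the same letter at
both. Cut out every position that is congruent to an earlier one, and let
$v^i$ be what remains of $w^i$. Let $\pi$ send a position to the rank of the
remaining position congruent to it. The first occurrence of a letter is
never cut out.
\end{proof}

In particular, two surjections $\pi_i:[n]\to[m_i]$, $i=1,2$, factor as
$\pi_i=\rho_i\circ\pi$ through an ordered $\pi:[n]\to[m]$ with
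$m\le m_1m_2$. Here $\rho_i$ is a surjection, and is ordered if $\pi_i$ is.

For a word $w$ over $s$ letters, let $\widehat w$ be obtained by annotating
each position with the set of letters of $w$, and with a bit that tells
whether the position is the first occurrence of its letter. Thus
$\widehat w$ is a word over $\widehat s=s2^{s+1}$ letters.

\begin{lem}[{cf.~\cite[Section~3]{AMM}}]
\label{lem-mark}
If $\widehat{v}\sqsubseteq\widehat{w}$ then $v\preceq w$.
\end{lem}
\begin{proof}
Let $h$ embed $\widehat v$ in $\widehat w$. Then $v$ and $w$ have the same
letters, and $h$ sends first occurrences to first occurrences. Put
$\pi(h(i))=i$. For $j$ outside the image of $h$, let $\pi(j)$ be the first
occurrence of $w_j$ in $v$, so that $h(\pi(j))<j$. Then $w=v^\pi$ and the
least preimage of $i$ is $h(i)$. Hence $\pi$ is ordered.
\end{proof}

\paragraph{Minors and clones.}
Algebras have finitely many basic operations, all of positive arity. The
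algebras given as input are finite, with at least two elements. The set
$\Clo_n(\bA)$ of $n$-ary term operations is the subuniverse of $\bA^{A^n}$
generated by the projections $x_1,\dots,x_n$. It is thus a relation of arity
$|A|^n$, computable from $\bA$ and $n$.

For a map $f$ defined on $A^n$ and a surjection $\pi:[n]\to[m]$, the
\emph{minor} $f_\pi$ is defined on $A^m$ by $f_\pi(w)=f(w^\pi)$. The map
$f\mapsto f_\pi$ sends the projections onto the projections, and
$\Clo_n(\bA)$ onto $\Clo_m(\bA)$. An \emph{obstruction} is an operation
outside $\Clo(\bA)$ whose minors of smaller arity are all in $\Clo(\bA)$.
Every operation outside $\Clo(\bA)$ has an obstruction among its minors.

\begin{lem}
\label{lem-obstr}
If all obstructions have arity at most $L$, then $\Clo_L(\bA)$ is a
relational basis.
\end{lem}
\begin{proof}
Term operations preserve $\Clo_L(\bA)$. Conversely, let $f$ preserve it.
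Applying $f$ to projections shows that its minors of arity at most $L$ are
term operations. So no minor of $f$ is an obstruction.
\end{proof}

\paragraph{Few subpowers.}
The algebra $\bA$ has few subpowers if $\bA^n$ has $2^{n^{O(1)}}$
subuniverses. For $k\ge2$, a \emph{$k$-parallelogram term} is a
$(k+3)$-ary term $P$ that satisfies
\begin{equation}
\label{eq-par}
P(x,x,y;\,z,y,\dots,y)=y,\qquad
P(y,x,x;\,y,\dots,y,z,y,\dots,y)=y,
\end{equation}
where, in the second identity, $z$ takes any one of the places $2,\dots,k$
after the semicolon. A Mal'cev term gives one with $k=2$, by ignoring the
last two arguments.

\begin{fact}[\cite{BIMMVW,KSz12}]
\label{fact-par}
A finite algebra has few subpowers if and only if it has a
$k$-parallelogram term for some $k$. It then generates a congruence modular
variety.
\end{fact}

A \emph{polynomial} of an algebra is a term operation in which some
arguments are replaced by constants.

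\begin{fact}[\cite{HM}]
\label{fact-tct}
Let $\bS$ be a finite algebra in a congruence modular variety, $\alpha$ a
congruence of $\bS$, and $x,y\in S$ with $(x,y)\notin\alpha$. There is a
unary polynomial $\eta$ with $(\eta(x),\eta(y))\notin\alpha$ whose image $U$
has one of the following properties:
\begin{description}
\item[(a)] $|U|=2$;
\item[(b)] $|U|$ is a prime power, and the permutations of $U$ that are
restrictions of polynomials of $\bS$ form a transitive group.
\end{description}
\end{fact}

This statement is assembled from~\cite{HM} as follows. Enlarge $\alpha$ to a
maximal congruence that omits $(x,y)$, and let $\beta$ be its unique cover.
Theorems~2.8 and~2.11 give $\eta$, with $U$ an
$\langle\alpha,\beta\rangle$-minimal set. By Theorem~8.5 the type is
$\mathbf 2$, $\mathbf 3$ or $\mathbf 4$, and $U$ has empty tail. Types
$\mathbf 3$ and $\mathbf 4$ then give (a), by Lemma~4.17. In type
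$\mathbf 2$, the set $U$ carries a Mal'cev polynomial $\mu$ for which all
maps $\mu(\cdot,a,b)$ are permutations (Lemma~4.20), and the induced algebra
is E-minimal, of prime power size (Theorems~4.31 and~13.9).

\section{Higman's Lemma and the height of modules}
\label{sec-higman}

A sequence of words $w^1,w^2,\dots$ is \emph{bad} if
$w^i\not\sqsubseteq w^j$ whenever $i<j$. It is \emph{controlled} by a
function $c$ if $|w^i|\le c(i)$ for all $i$.

\begin{thm}[{Length Function Theorem, see~\cite[Section~3]{KS}
and~\cite{SS}}]
\label{thm-lft}
Bad sequences over $s$ letters that are controlled by $c$ have a maximal
length $H(c,s)$. For a total computable $c$, this number can be computed
from $s$ and a program for $c$.
\end{thm}
\begin{proof}
Under the prefix order these sequences form a finitely branching tree. It
has no infinite branch by Higman's Lemma~\cite{Higman}. So it is finite, and
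exhaustive search builds it.
\end{proof}

Fix a prime field $\F=\F_p$, and let $\F[\Sigma^n]$ be the vector space with
basis $\Sigma^n$. Its elements are said to have \emph{length} $n$. We extend
$w\mapsto w^\pi$ linearly. A \emph{module} over $\Sigma$ is a family $M$ of
subspaces $M(n)\subseteq\F[\Sigma^n]$, $n\ge1$, closed under
$\lambda\mapsto\lambda^\pi$ for all surjections $\pi$. A \emph{morphism} is
a family of linear maps $M(n)\to M'(n)$ that commutes with these operations.
For $j\ge 1$, we say that $M$ has \emph{height at most $j$} if each $M(n)$
is spanned by elements $\lambda^\pi$ with $\lambda\in M$ of length at
most $j$.

By Lemma~\ref{lem-cut}, the full module $\F[\Sigma^\bullet]$ has height at
most $|\Sigma|$. Let $M$ and $M'$ be modules over $\Sigma$ and $\Sigma'$, of
heights at most $j$ and $j'$. Then $M\oplus M'$ is a module over the
disjoint union of the alphabets, of height at most $\max(j,j')$. The same
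bound holds for $M+M'$ when $\Sigma=\Sigma'$. The spaces $M(n)\otimes M'(n)$
form a module $M\otimes M'$ over $\Sigma\times\Sigma'$. Its height is at
most $jj'$, since cutting gives
$\lambda^{\pi_1}\otimes\mu^{\pi_2}=(\lambda^{\rho_1}\otimes\mu^{\rho_2})^\pi$.

Preimages are less immediate, and are the subject of this section. Define
the computable function
\[
Q(j,s)=j^{2^{h}},\qquad\text{where } h=H\bigl(i\mapsto j^{2^i},\,\widehat s\,\bigr).
\]

\begin{prop}
\label{prop-pre}
Let $M$ and $N$ be modules of height at most $j$ over $\Sigma$ and $\Gamma$,
with $|\Sigma|+|\Gamma|\le s$. For any morphism
$\Phi:M\to\F[\Gamma^\bullet]$, the module $\Phi^{-1}(N)$ has height at most
$Q(j,s)$.
\end{prop}

Consider first any module $K$ of height at most $j$, over a linearly ordered
alphabet of at most $s$ letters. For $\lambda\ne0$, let $\lead(\lambda)$ be
the lexicographically greatest word that occurs in $\lambda$. The
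\emph{leading words} of $K$ are the words $\lead(\lambda)$ with
$0\neq\lambda\in K$. Exactly $\dim K(n)$ of them have length $n$. We have
$\lead(\lambda^\pi)=\lead(\lambda)^\pi$ for ordered $\pi$, so they form an
upward-closed set for $\preceq$. ``Minimal'' refers to this order.

An \emph{$\ell$-representation} of $\lambda\ne0$ is an expression
$\lambda=\sum_i\lambda_i^{\pi_i}$ in which each $\lambda_i\in K$ is non-zero
of length at most $\ell$, and each $\pi_i$ is ordered. Its \emph{top} is the
greatest of the words $\lead(\lambda_i)^{\pi_i}$.

\begin{lem}
\label{lem-div}
Let $0\ne\lambda\in K(m)$. If no minimal leading word has length in
$(\ell,m]$, then $\lambda$ has an $\ell$-representation with top
$\lead(\lambda)$.
\end{lem}
\begin{proof}
Write $\lead(\lambda)=\lead(\mu)^\pi$ with $\mu\in K$, $\lead(\mu)$ minimal
and $\pi$ ordered. Then $\mu$ has length at most $\ell$. Subtracting a
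multiple of $\mu^\pi$ from $\lambda$ leaves zero, or an element with a
lexicographically smaller leading word. Repeat.
\end{proof}

\begin{lem}[Gap lemma for leading words]
\label{lem-gap1}
Let $\ell\ge j$. If no minimal leading word of $K$ has length in
$(\ell,\ell^2]$, then none is longer than $\ell$.
\end{lem}
\begin{proof}
Let $0\ne\lambda\in K(n)$. It has an $\ell$-representation, because $K$ has
height at most $\ell$ and is closed under permutations. Choose one with the
least top $w$ and, subject to this, with the fewest terms whose leading word
is $w$.

Suppose that two terms, $\lambda_1^{\pi_1}$ and $\lambda_2^{\pi_2}$, have
leading word $w$. Cutting gives $\pi_i=\rho_i\circ\pi$ with ordered maps,
where $\pi:[n]\to[m]$ and $m\le\ell^2$. Both $\lambda_i^{\rho_i}$ have as
leading word the unique $v$ with $v^\pi=w$. Hence
$\lambda_2^{\rho_2}=c\lambda_1^{\rho_1}+\nu$, where $c\in\F$ and where
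$\nu\in K(m)$ is zero or has $\lead(\nu)<v$. Thus
\[
\lambda_1^{\pi_1}+\lambda_2^{\pi_2}=(1+c)\lambda_1^{\pi_1}+\nu^\pi .
\]
By Lemma~\ref{lem-div} applied to $\nu$, the element $\nu^\pi$ is zero or
has an $\ell$-representation with top below $w$. Substituting it contradicts
our choice.

So a single term $\lambda_i^{\pi_i}$ has leading word $w$. Then
$\lead(\lambda)=w\succeq\lead(\lambda_i)$, and $\lead(\lambda)$ is not
minimal if $n>\ell$.
\end{proof}

\begin{lem}
\label{lem-lead}
Every minimal leading word of $K$ has length at most $Q(j,s)$.
\end{lem}
\begin{proof}
List these words as $w^1,w^2,\dots$ by non-decreasing length. We show
$|w^i|\le j^{2^i}$ by induction. The earlier words have length at most
$\ell=j^{2^{i-1}}$, so $|w^i|>\ell^2$ would contradict Lemma~\ref{lem-gap1}.
The $w^i$ are pairwise incomparable, so their annotated versions form a bad
sequence by Lemma~\ref{lem-mark}. Theorem~\ref{thm-lft} bounds $i$, and
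hence $|w^i|$.
\end{proof}

We can now prove Proposition~\ref{prop-pre}. Take $\Sigma$ and $\Gamma$
disjoint, with the letters of $\Sigma$ below those of $\Gamma$, and let
\[
K(n)=\{\lambda+\Phi(\lambda)-\nu \mid \lambda\in M(n),\ \nu\in N(n)\}.
\]
This is the sum of $N$ and of an image of $M$, so it has height at most $j$.
Only words of $\Sigma^+\cup\Gamma^+$ occur in its elements. The elements in
which only words of $\Sigma^+$ occur form $\Phi^{-1}(N)$. Hence a non-zero
element of $K$ is in $\Phi^{-1}(N)$ exactly when its leading word is in
$\Sigma^+$. By Lemmas~\ref{lem-div} and~\ref{lem-lead}, such an element has
a $Q(j,s)$-representation with top in $\Sigma^+$. All the $\lambda_i$ in
this representation have leading words in $\Sigma^+$, so they lie in
$\Phi^{-1}(N)$. This proves the proposition.

\section{Bounding obstructions for the span of a clone}
\label{sec-span}

Here $\bB$ is an arbitrary finite algebra, with $b\ge2$ elements and a set
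$\Omega$ of basic operations. After adding dummy arguments, these all have
the same arity $r\ge 1$. Extend them multilinearly to the vector space
$\Lambda=\F[B]$, and then pointwise to the space $\Lambda_n$ of all maps
$B^n\to\Lambda$. A \emph{subalgebra} of a power of $\Lambda$ is a subspace
closed under $\Omega$. Taking a minor is a linear homomorphism
$\Lambda_n\to\Lambda_m$.

Since $B\subseteq\Lambda$, the $n$-ary operations on $B$ belong to
$\Lambda_n$. Let $W(n)$ be the linear span of $\Clo_n(\bB)$. By
multilinearity it is the subalgebra generated by $x_1,\dots,x_n$.

\begin{thm}
\label{thm-span}
From $\bB$ one can compute a number $L$, independent of $p$, such that, for
all $n$, a map $u\in\Lambda_n$ is in $W(n)$ whenever its minors of arity at
most $L$ are in $W$.
\end{thm}

We pass to dual spaces. The dual $\Lambda_n^*$ has a basis indexed by the
pairs $(c,y)\in B\times B^n$, where $(c,y)$ reads the coefficient of $c$ in
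$u(y)$. Identify this pair with the word $(c,y_1)\cdots(c,y_n)$. Then
$\Lambda^*$ is a module over $B\times B$, with
$\lambda^\pi(u)=\lambda(u_\pi)$. It is a direct sum of $b$ copies of
$\F[B^\bullet]$, so its height is at most $b$.

The annihilators $N(n)=W(n)^\perp$ form a submodule. Let $N_j$ be the module
spanned by the $\lambda^\pi$ with $\lambda\in N$ of length at most $j$, and
put
\[
D_j(n)=N_j(n)^\perp=\{u\in\Lambda_n\mid
\text{all minors of $u$ of arity at most $j$ are in $W$}\}.
\]
Each $D_j(n)$ is a subalgebra that contains $W(n)$. The family $D_j$ is
closed under minors and decreases as $j$ grows. We have to compute an $L$
with $D_L=W$.

Let $Y\subseteq B^n$ with $b^{|Y|}\le j$. By Lemma~\ref{lem-cut}, all words
of $Y$ have the form $v^\pi$ for a single $\pi:[n]\to[m]$ with $m\le j$.
Since $W(n)$ maps onto $W(m)$, we get:
\begin{equation}
\label{eq-interp}
\text{every $u\in D_j(n)$ agrees on $Y$ with some element of $W(n)$.}
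\end{equation}

Let $X(n)$ be the span of $x_1,\dots,x_n$.

\begin{lem}
\label{lem-X}
The module $X^\perp$ has height at most $b^4$.
\end{lem}
\begin{proof}
By duality it suffices to show that $u\in X(n)$ when all minors of $u$ of
arity at most $b^4$ are in $X$. As for~\eqref{eq-interp}, such a $u$ agrees
on any four words with an element of $X(n)$.

Fix distinct $o,e\in B$. Let $y^0=o\cdots o$, and let $y^i$ be $y^0$ with
$e$ at position $i$. Then $u(y^i)-u(y^0)=c_i(e-o)$ for some $c_i\in\F$. If
$y$ and $y'$ differ only at $i$, interpolation on $y^0,y^i,y,y'$ gives
$u(y')-u(y)=c_i(y'_i-y_i)$. So $u-\sum_ic_ix_i$ is a constant map.
Interpolation at $o\cdots o$ and at $e\cdots e$ shows that its value is a
multiple of both $o$ and $e$. Hence it is zero.
\end{proof}

We next describe the witnesses for $D_j(n)\ne W(n)$. An \emph{action} on a
vector space $V$ consists of a multilinear map
$f_l:\Lambda^{r-1}\to\operatorname{End}(V)$ for each $f\in\Omega$ and
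$l\in[r]$. (For $r=1$ this is a single endomorphism.) Let $D$ be a
subalgebra of $\Lambda^I$, with $I$ finite, and let $y\in I$. A linear map
$\delta:\Lambda^I\to V$ is a \emph{derivation of $D$ at $y$} if
\begin{equation}
\label{eq-leib}
\delta\bigl(f(u_1,\dots,u_r)\bigr)
=\sum_{l=1}^r f_l\bigl((u_i(y))_{i\ne l}\bigr)\,\delta(u_l)
\end{equation}
for all $f\in\Omega$ and $u_1,\dots,u_r\in D$. In that case
$D\cap\ker\delta$ is a subalgebra.

\begin{lem}[Derivation lemma]
\label{lem-der}
Let $C\subsetneq D$ be subalgebras of $\Lambda^I$ that have the same
projection on every set of at most two coordinates. There are an action on a
space $V$ of dimension at most $b$, and a derivation $\delta$ of $D$ at some
$y\in I$, such that $\delta(C)=0$ and $\delta(D)\ne0$.
\end{lem}
\begin{proof}
We may enlarge $C$ to a maximal proper subalgebra of $D$. A
\emph{translation} is a linear map $u\mapsto f(u_1,\dots,u,\dots,u_r)$ with
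constants $u_i\in D$. An \emph{ideal} is a subspace invariant under all
translations. Factor out the largest ideal of $D$ contained in $C$, and
write $\bar C\subsetneq\bar D$ for the quotients. Now $\bar C$ contains no
non-zero ideal. By maximality,
\begin{equation}
\label{eq-suppl}
\bar C+Z=\bar D\quad\text{for every non-zero ideal $Z$ of $\bar D$.}
\end{equation}
For $Y\subseteq I$, let $K_Y$ be the image in $\bar D$ of the ideal of
elements that vanish on $Y$. If $|Y|\le2$ then $\bar C+K_Y=\bar D$ by
hypothesis, so $K_Y\ne0$.

Say that an ideal $Z'$ \emph{annihilates} $Z$ if every $f\in\Omega$ vanishes
whenever one argument is in $Z'$ and another is in $Z$. We claim that each
minimal non-zero ideal $Z$ of $\bar D$ has dimension at most $b$ and is
annihilated by some $K_{\{y\}}$. Regard $D$ as a vector space with the
translations as operators. It embeds in the direct sum of its coordinate
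projections $D|_y\subseteq\Lambda$. By the Jordan--H\"older theorem, its
simple subquotient $Z$ is isomorphic to a subquotient of some $D|_y$. A
translation with a constant that vanishes at $y$ acts as zero on $D|_y$, and
so on $Z$. The claim follows.

Take a minimal non-zero ideal $Z_0$, and let $Z=K_{\{y_0\}}$ annihilate it.
Since $\bar D=\bar C+Z_0$, every translation acts on $Z$ like one with
constants in $\bar C$. So $\bar C\cap Z$ is an ideal, and must be zero. Thus
$\bar D=\bar C\oplus Z$, and $Z$ is minimal by~\eqref{eq-suppl}. Let
$K_{\{y\}}$ annihilate $Z$. The non-zero ideal $K_{\{y_0,y\}}$ is contained
in $Z$, so it equals $Z$. Hence $Z\subseteq K_{\{y\}}$, and $Z$ annihilates
itself.

Let $V=Z$, and let $\delta:D\to Z$ be the quotient map followed by the
projection along $\bar C$. Write $\bar u_i=c_i+\delta(u_i)$ with
$c_i\in\bar C$. Terms with two arguments in $Z$ vanish, so
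\[
f(\bar u_1,\dots,\bar u_r)=f(c_1,\dots,c_r)
+\sum_l f(\bar u_1,\dots,\delta(u_l),\dots,\bar u_r).
\]
The first term is in $\bar C$ and the others are in $Z$. As $K_{\{y\}}$
annihilates $Z$, the endomorphism
$z\mapsto f(\bar u_1,\dots,z,\dots,\bar u_r)$ of $Z$ depends only on the
values $u_i(y)$, $i\ne l$, and does so multilinearly. This defines $f_l$ on
$(D|_y)^{r-1}$ and gives~\eqref{eq-leib}. Finally, extend $f_l$
multilinearly to $\Lambda^{r-1}$, and $\delta$ linearly to $\Lambda^I$.
\end{proof}

The equations~\eqref{eq-leib} are linear in $\delta$, so
Proposition~\ref{prop-pre} lets us replace a long witness by short ones. Put
\[
s=(|\Omega|+2)\,b^{2r+2},\qquad \gamma(j)=Q(jb^r,s)\ \ge j .
\]

\begin{lem}[Gap lemma for spans]
\label{lem-gap2}
Let $j\ge b^4$. If $D_j(m)=W(m)$ for all $m\le\gamma(j)$, then $D_j=W$.
\end{lem}
\begin{proof}
Suppose that $D_j(n)\ne W(n)$. By~\eqref{eq-interp}, Lemma~\ref{lem-der}
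applies to $W(n)\subsetneq D_j(n)$. It gives an action on a space $V$, and a
derivation $\delta_0$ at some $y_0\in B^n$. We keep this action fixed.

Let $M=V\otimes\F[B^\bullet]\otimes\Lambda^*$, where $V\otimes{}$ stands for
a direct sum of $\dim V$ copies. An element of $M(m)$ is a family
$\delta=(\delta_y)_{y\in B^m}$ of linear maps $\Lambda_m\to V$. The
component of $\delta^\pi$ at $y^\pi$ is $u\mapsto\delta_y(u_\pi)$, and its
components at words not of this form are zero. Call $\delta\in M(m)$
\emph{admissible} if each $\delta_y$ vanishes on $X(m)$ and is a derivation
of $D_j(m)$ at $y$.

For $f\in\Omega$, let $\partial_f\delta$ be the family whose component at
$y$ is the difference of the two sides of~\eqref{eq-leib} for $\delta_y$,
seen as a multilinear map $(\Lambda_m)^r\to V$. The map $u\mapsto u_\pi$ is a
homomorphism and $u(y^\pi)=u_\pi(y)$. So $\partial_f$ is a morphism from $M$
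to $V\otimes\F[B^\bullet]\otimes(\Lambda^*)^{\otimes r}$. The annihilators
of the spaces $D_j(m)^{\otimes r}$ form the module
\[
N'=\sum_{l=1}^r(\Lambda^*)^{\otimes(l-1)}\otimes N_j\otimes
(\Lambda^*)^{\otimes(r-l)} .
\]
Hence the admissible families form the preimage, under
$\delta\mapsto(\delta,(\partial_f\delta)_{f\in\Omega})$, of
\[
N''=V\otimes\F[B^\bullet]\otimes
\Bigl(X^\perp\oplus\bigoplus_{f\in\Omega}N'\Bigr).
\]
The module $M$ has height at most $b^2$ and uses at most $b^4$ letters. By
Lemma~\ref{lem-X}, $N''$ has height at most $b\max(b^4,jb^{r-1})=jb^r$. It
uses at most $b^4+|\Omega|b^{2r+2}$ letters. By Proposition~\ref{prop-pre},
the module of admissible families has height at most $\gamma(j)$.

Let $\delta$ be admissible, of length $m\le\gamma(j)$. Each $\delta_y$
vanishes on a subalgebra that contains the projections, hence on
$W(m)=D_j(m)$. Since $D_j$ is closed under minors, all components of
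$\delta^\pi$ vanish on $D_j(n)$, for every surjection $\pi:[n]\to[m]$. These
$\delta^\pi$ span the admissible families of length $n$. But the family with
$\delta_0$ at $y_0$ and zero elsewhere is admissible, and $\delta_0$ does
not vanish on $D_j(n)$. This is a contradiction.
\end{proof}

Theorem~\ref{thm-span} follows from a second use of the Length Function
Theorem. Define
\[
c(0)=b^4,\qquad c(i)=\gamma(c(i-1)),\qquad
h=H\bigl(c,\widehat{b^2}\bigr),\qquad L=c(h).
\]
None of these depends on $p$. Assume that $D_L\ne W$, and let
$1\le i\le h+1$. Then $D_{c(i-1)}\ne W$, so Lemma~\ref{lem-gap2} gives an
$m\le c(i)$ with $N_{c(i-1)}(m)\subsetneq N(m)=N_{c(i)}(m)$. By counting
dimensions, some word $w^i$ of length $m$ is a leading word of $N_{c(i)}$
and not of $N_{c(i-1)}$.

For $i<i'$, the word $w^i$ is a leading word of $N_{c(i'-1)}$ and $w^{i'}$
is not. Hence $w^i\not\preceq w^{i'}$. By Lemma~\ref{lem-mark}, the
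annotated words form a bad sequence of length $h+1$ controlled by $c$. This
contradicts the definition of $h$, so $D_L=W$.

\section{Describing subpowers by equations of bounded degree}
\label{sec-sep}

Let $U\subseteq\prod_{i\in I}A_i$, with $I$ and all $A_i$ finite. A function
$U\to\F_p$ has \emph{degree at most $d$} if it is a sum of functions that
each depend on at most $d$ coordinates. It then extends to the whole product
with the same bound. The next theorem is the only place where the proof of
the main result needs few subpowers.

\begin{thm}
\label{thm-sep}
Let $\bA$ have $q$ elements and a $k$-parallelogram term, and let
$d=\max(k,q^q)$. Let $T$ be a non-empty subuniverse of $\bA^n$ and let
$t\in A^n\setminus T$. For some prime $p\le q$, there is a function
$\Psi:A^n\to\F_p$ of degree at most $d$ that vanishes on $T$ and not at $t$.
\end{thm}

We begin with orbits of $p$-groups. Let a finite $p$-group $G$ act
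transitively on $U$. For $\varphi:U\to\F_p$ and a permutation $g$ of $U$,
put $(\Delta_g\varphi)(u)=\varphi(gu)-\varphi(u)$. Let $\cC_{-1}=0$, and let
$\cC_c$ be the space of all $\varphi$ such that
$\Delta_g\varphi\in\cC_{c-1}$ for all $g\in G$. These spaces increase with
$c$, and $\cC_0$ consists of the constants. They have three further
properties.
\begin{description}
\item[(i)] $\cC_c\,\cC_{c'}\subseteq\cC_{c+c'}$. This follows by induction
from $\Delta_g(\varphi\psi)=(\Delta_g\varphi)\psi+\varphi(\Delta_g\psi)
+(\Delta_g\varphi)(\Delta_g\psi)$.
\item[(ii)] The functions that factor through a given equivariant map from
$U$ to a $G$-set of size at most $q$ lie in $\cC_{q-1}$. Indeed, they form a
representation of $G$ of dimension at most $q$, and all composition factors
of a representation of a $p$-group over $\F_p$ are trivial.
\item[(iii)] If a permutation $\kappa$ of $U$ commutes with $G$, then
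$\Delta_\kappa\cC_c\subseteq\cC_{c-1}$. This is clear for $c=0$, and follows
by induction from $\Delta_g\Delta_\kappa=\Delta_\kappa\Delta_g$.
\end{description}

\begin{lem}[Degree on an orbit]
\label{lem-orbit}
Let a finite $p$-group $G$ act on sets $A_i$, $i\in I$, of size at most
$\min(q,2^h)$. Let $U$ be an orbit of $G$ in $\prod_iA_i$. Then every
$\varphi\in\cC_c$ has degree at most $cq^h$.
\end{lem}
\begin{proof}
We use induction on $h$, and for fixed $h$ on $c$. If $h=0$ or $c=0$ then
$\varphi$ is constant. Otherwise, replace each $A_i$ by the projection of
$U$, so that $G$ is transitive on it, and discard the coordinates with
$|A_i|=1$.

A proper subgroup of a $p$-group is properly contained in its normalizer.
Applied to a point stabilizer, this gives a fixed-point-free permutation
$\tau_i$ of $A_i$, of order $p$, that commutes with $G$. Let $A'_i$ be the
$G$-set of its cycles, and let $U'$ be the image of $U$ in $\prod_iA'_i$.
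Choose $z_i:A_i\to\F_p$ with $z_i(\tau_ia)=z_i(a)+1$.

The group $\F_p^I$ acts on $\prod_iA_i$ by
$\kappa\cdot a=(\tau_i^{\kappa_i}a_i)_i$. It commutes with $G$, so it
permutes the $G$-orbits. Let $K\subseteq\F_p^I$ be the stabilizer of the set
$U$. Any $\kappa$ that sends one point of $U$ into $U$ belongs to $K$. So
the $K$-orbits in $U$ are the fibres of $U\to U'$.

By Gaussian elimination, $K$ has a basis $(\kappa^i)_{i\in J}$, with
$J\subseteq I$, whose restriction to the coordinates in $J$ is the standard
basis. For $u\in U$ and $i\in J$, let $n_i(u)\in\{0,\dots,p-1\}$ represent
$-z_i(u_i)$. Then $\sigma(u)=\bigl(\sum_{i\in J}n_i(u)\kappa^i\bigr)\cdot u$
is the unique point of the fibre of $u$ at which all $z_i$, $i\in J$,
vanish. Expanding $\prod_i(1+\Delta_{\kappa^i})^{n_i(u)}$ gives
\begin{equation}
\label{eq-newton}
\varphi(\sigma(u))=\varphi(u)+\sum_{e\ne0}\;
\prod_{i\in J}\binom{n_i(u)}{e_i}\cdot(\Delta^e\varphi)(u),
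\end{equation}
where $e$ ranges over $\{0,\dots,p-1\}^J$ and
$\Delta^e=\prod_i\Delta_{\kappa^i}^{e_i}$.

Consider a term of the sum, and let $m=\sum_ie_i\ge1$. By (iii) it vanishes
if $m>c$. Otherwise $\Delta^e\varphi$ is in $\cC_{c-m}$, so it has degree at
most $(c-m)q^h$ by induction on $c$. Its coefficient is a product of at most
$m$ functions of one coordinate. Thus the term has degree at most
$m+(c-m)q^h\le cq^h$. By (i) and (ii), it also lies in
$\cC_{m(q-1)+c-m}\subseteq\cC_{cq}$.

It follows that $\varphi\circ\sigma\in\cC_{cq}$. This function is constant
on fibres, so it comes from a function in the space $\cC_{cq}$ of $U'$. By
induction on $h$, it has degree at most $cq\cdot q^{h-1}$.
Solving~\eqref{eq-newton} for $\varphi(u)$ ends the proof.
\end{proof}

We turn to Theorem~\ref{thm-sep}. Project onto a minimal set of coordinates
on which $t$ agrees with no element of $T$. We may thus assume that, for
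each $i\in[n]$, some $t^i\in T$ differs from $t$ only at $i$. If $n\le d$,
take $p=2$ and the indicator function of $t$. So assume $n>d\ge k$, and
enlarge $T$ to a maximal subuniverse that omits $t$. We write tuples as
pairs $(a,x)\in A\times A^{n-1}$.

\begin{lem}[after~\cite{KSz12}]
\label{lem-rect}
If $(a,y)$, $(a,x)$ and $(a',x)$ are in $T$, then so is $(a',y)$.
\end{lem}
\begin{proof}
The tuples $(a',y)$ obtained in this way form a subuniverse that contains
$T$. By maximality it suffices to show that it omits $t$. If $t=(a',y)$,
then
\[
P\bigl((a,y),(a,x),(a',x);\,t^1,\dots,t^k\bigr)=t ,
\]
by the first identity of~\eqref{eq-par} in coordinate $1$ and the second in
all other coordinates. This would put $t$ in $T$.
\end{proof}

Let $\bS\le\bA^{n-1}$ be the projection of $T$ on the last $n-1$
coordinates. For $x\in S$, let $T_x=\{a\mid(a,x)\in T\}$. By
Lemma~\ref{lem-rect}, two such sets are equal or disjoint. So
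$\alpha=\{(x,y)\mid T_x\cap T_y\ne\varnothing\}$ is a congruence of $\bS$
with at most $q$ classes. Write $t=(a_*,y_*)$ and $t^2=(a_*,x_*)$. The tuple
$t^1$ shows that $y_*\in S$. Since $a_*\in T_{x_*}\setminus T_{y_*}$, we
have $(x_*,y_*)\notin\alpha$.

Apply Facts~\ref{fact-par} and~\ref{fact-tct} to this pair, obtaining $\eta$
and $U$. Let $p$ be the prime that divides $|U|$, and let
$\varphi:U\to\F_p$ be the indicator function of the $\alpha$-class of
$\eta(x_*)$. We claim that $p\le q$ and that $\varphi$ has degree at most
$q^q$.

In case (a), $p=2$ and $\varphi$ is a function of one coordinate. In case
(b), let $G$ be a Sylow $p$-subgroup of the given transitive group. It is
still transitive, because $|U|$ is a power of $p$. Polynomials of $\bS$ act
coordinatewise, so $G$ acts on each coordinate projection of $U$, and $U$ is
an orbit in their product. Polynomials also preserve $\alpha$, so $G$ acts
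transitively on the $\alpha$-classes that meet $U$. There are between $2$
and $q$ of these. Hence $p\le q$, and $\varphi\in\cC_{q-1}$ by (ii).
Lemma~\ref{lem-orbit}, with $h=q-1$, gives the claim.

As $\eta$ acts coordinatewise, $\psi=\varphi\circ\eta$ also has degree at
most $q^q$. It is constant on $\alpha$-classes, with $\psi(x_*)=1$ and
$\psi(y_*)=0$. So there is a function $\chi:A\to\F_p$ with $\chi(a)=\psi(x)$
for all $(a,x)\in T$. Extend $\psi$ to $A^{n-1}$ with the same bound on its
degree, and put $\Psi(a,x)=\chi(a)-\psi(x)$. Then $\Psi$ vanishes on $T$,
and $\Psi(t)=\psi(x_*)-\psi(y_*)=1$. This proves Theorem~\ref{thm-sep}.

\section{Computing a relational basis}
\label{sec-main}

\begin{thm}
\label{thm-main}
Given a finite algebra $\bA$ with finitely many basic operations and few
subpowers, one can compute a number $L$ such that all obstructions of $\bA$
have arity at most $L$.

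Consequently one can compute a relation $R$ with $\Clo(\bA)=\Pol(R)$, namely
$R=\Clo_L(\bA)$.
\end{thm}

The second statement follows from the first by Lemma~\ref{lem-obstr}. To
obtain $L$, search $\Clo_{k+3}(\bA)$ for $k=2,3,\dots$ until a
$k$-parallelogram term appears. Let $d$ be as in Theorem~\ref{thm-sep}, and
let $L$ be the number that Theorem~\ref{thm-span} gives for $\bB=\bA^d$.

Suppose that $f$ is an obstruction of arity $n>L$. Apply
Theorem~\ref{thm-sep} to the subuniverse $\Clo_n(\bA)$ of $\bA^{A^n}$. It
gives a prime $p$ and a function $\Psi:A^{A^n}\to\F_p$, of degree at most
$d$, that vanishes on term operations and not at $f$.

For an operation $g$ on $A$, let $g^B$ be its coordinatewise action on
$B=A^d$. The minors of $f^B$ of arity at most $L$ are term operations of
$\bB$. Theorem~\ref{thm-span}, applied over $\F_p$, therefore gives
\begin{equation}
\label{eq-comb}
f^B=\sum_ic_i\,g_i^B\quad\text{in $\Lambda_n$,}
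\qquad\text{with $c_i\in\F_p$ and $g_i\in\Clo_n(\bA)$.}
\end{equation}
Now $\Psi$ is a sum of functions $g\mapsto\theta(g(a^1),\dots,g(a^d))$, with
$a^1,\dots,a^d\in A^n$ and $\theta:B\to\F_p$. The words $a^1,\dots,a^d$ are
the tracks of a single word $y\in B^n$, and the function is
$g\mapsto\theta(g^B(y))$. Extend $\theta$ linearly to $\Lambda$ and apply it
to the value of~\eqref{eq-comb} at $y$. Adding up the results yields
$\Psi(f)=\sum_ic_i\Psi(g_i)=0$. This contradiction proves
Theorem~\ref{thm-main}.

\section{Decision problems for clones and varieties}
\label{sec-appl}

\paragraph{Comparing generators with relations.}
For a finite set $\cR$ of relations, the inclusion
$\Clo(\bA)\subseteq\Pol(\cR)$ is checked on the basic operations. The
opposite inclusion involves operations of all arities.

\begin{cor}
\label{cor-dec}
Given a finite algebra $\bA$ with few subpowers, one can:
\begin{description}
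\item[(a)] decide, for a given finite $\cR$, whether
$\Pol(\cR)\subseteq\Clo(\bA)$;
\item[(b)] compute the least $n$ such that $\Clo(\bA)$ is determined by
$n$-ary relations;
\item[(c)] compute generators for each upper cover of $\Clo(\bA)$ in the
lattice of clones.
\end{description}
Moreover, the equality $\Clo(\bA)=\Pol(\cR)$ is decidable for finite
algebras $\bA$ in congruence modular varieties.
\end{cor}
\begin{proof}
Theorem~\ref{thm-main} lets us list all obstructions. The inclusion in (a)
fails exactly when one of them preserves $\cR$. For (b), apply (a) to the
set of subuniverses of $\bA^n$, for $n=1,2,\dots$ For (c), every strictly
larger clone contains an obstruction. So the covers are the minimal clones
among those generated by $\Clo(\bA)$ and one obstruction, and inclusion
between finitely generated clones is decidable.

For the last statement, it is decidable whether a finite algebra has few
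subpowers~\cite{KZ}. If $\bA$ does, use (a). If it does not, the equality
fails, since a finitely related finite algebra in a congruence modular
variety has few subpowers~\cite{Barto}.
\end{proof}

\paragraph{Generating subvarieties.}
If $\bA$ has few subpowers, every subvariety of the variety it generates is
generated by a finite algebra~\cite{AM}. In the Mal'cev case this algebra
can now be found.

\begin{cor}
\label{cor-var}
Given a finite algebra $\bA$ with a Mal'cev term and a finite set $E$ of
identities, one can compute a finite algebra that generates the subvariety
$\cW$ defined by $E$ in the variety of $\bA$.
\end{cor}
\begin{proof}
For $u,v\in\Clo_n(\bA)$, let $[u,v]$ be the operation on $A^2$ that sends
$((a_1,a'_1),\dots,(a_n,a'_n))$ to $(u(a_1,\dots,a_n),v(a_1,\dots,a_n))$.
Let $\bC$ be $\bA^2$ expanded by the unary operation $[x_1,x_1]$ and by
$[s,t]$ for each identity $s\approx t$ in $E$. It has a Mal'cev term. We
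claim that $[u,v]\in\Clo_n(\bC)$ if and only if $\cW$ satisfies $u\approx v$.

The pairs $(u,v)$ with $[u,v]\in\Clo_n(\bC)$ form a reflexive compatible
relation on the free algebra $\Clo_n(\bA)$. By the Mal'cev term this
relation is a congruence. It contains all substitution instances of $E$,
hence all $n$-variable identities of $\cW$. Conversely, the operations
$[u,v]$ such that $\cW$ satisfies $u\approx v$ are closed under the
operations of $\bC$, and they include each $[x_i,x_i]$. If $[u,v]$ is a term
operation of $\bC$, they therefore include
$[u,v]([x_1,x_1],\dots,[x_n,x_n])=[u,v]$.

Let $L$ be the bound of Theorem~\ref{thm-main} for $\bC$. By the claim, an
identity holds in $\cW$ as soon as its minors in at most $L$ variables do.
So $\cW$ is generated by its free algebra on $L$ generators, which is a
computable quotient of $\Clo_L(\bA)$.
\end{proof}

\begin{rem}
No total computable function of $\bA$ bounds the arity of obstructions for
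all finitely related $\bA$. Given such a function, Lemma~\ref{lem-obstr}
shows that $\bA$ fails to be finitely related exactly when it has an
obstruction above the bound, which is a semi-decidable condition. But
Moore~\cite{Moore} constructs, from any Minsky machine, a finite algebra
that is finitely related if and only if the machine halts.
\end{rem}

\section{Concluding remarks}

The obstructions of a finite algebra with few subpowers have computably
bounded arity, and this solves the Relational Basis Problem for the whole
class considered in~\cite{AMM}. The part of the argument that rests on
cutting and on bad sequences, Theorem~\ref{thm-span}, holds for every finite
algebra.

The bound $L$ comes from two nested applications of the Length Function
Theorem, and we do not expect it to be close to optimal. We do not know
whether a primitive recursive bound exists, nor whether
Corollary~\ref{cor-var} extends to all algebras with few subpowers.

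\end{document}
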